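\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\mni}{mni}
\DeclareMathOperator{\mci}{mci}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Small normalizers or centralizers]
{A short proof of the order bounds for finite $p$-groups with small normalizers or centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-Dedekind finite $p$-group in which every non-normal cyclic subgroup has index at most $p^k$ in its centralizer.
Fern\'andez-Alcober, Legarreta, Tortora and Tota proved that $|G|\le p^{2k+2}$ if $p$ is odd, and that for $p=2$ either $G$ lies in one of two explicit families or $|G|\le 2^{f(k)}$, where $f$ is a polynomial of degree four.
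We obtain both theorems from one short, self-contained argument.
It also shows that one can take $f(k)=2k+3$, which is optimal for every $k\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

A proper subgroup of a finite $p$-group is always smaller than its normalizer, and it is natural to ask which groups keep this growth small on all their non-normal subgroups.
Dedekind groups have no such subgroups and are left aside.
For any other finite $p$-group $G$, we follow \cite{FLTT2} and put
\begin{align*}
\mni(G)&=\max\{\,|N_G(H):H| \mid H\not\trianglelefteq G\,\},\\
\mni^*(G)&=\max\{\,|N_G(\langle g\rangle):\langle g\rangle| \mid \langle g\rangle\not\trianglelefteq G\,\},\\
\mci^*(G)&=\max\{\,|C_G(g):\langle g\rangle| \mid \langle g\rangle\not\trianglelefteq G\,\}.
\end{align*}
Since $\mci^*(G)\le\mni^*(G)\le\mni(G)$, if any of these numbers equals $p^k$ then
\begin{equation}
\label{cond}
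|C_G(g)|\le p^k\,o(g)
\quad
\text{whenever $\langle g\rangle\not\trianglelefteq G$.}
\end{equation}
We work with (\ref{cond}) throughout.
It holds vacuously in Dedekind groups, and it passes to subgroups.

The groups with $\mni(G)=p$ were determined by Q.~Zhang and Gao \cite{zha-gao}, in response to a problem of Berkovich.
For odd $p$, X.~Zhang and Guo \cite{zha-guo} showed that $\mni^*(G)\le p^k$ implies $|G|\le p^{(2k+1)(k+1)}$.
The exact bound was found by Fern\'andez-Alcober, Legarreta, Tortora and Tota, and is the first of the two main theorems of \cite{FLTT2}.

\begin{thmA}
Let $p$ be an odd prime, and let $G$ be a non-abelian finite $p$-group for which one of $\mni(G)$, $\mni^*(G)$, $\mci^*(G)$ equals $p^k$.
Then $|G|\le p^{2k+2}$.
For each of the three invariants and each $k\ge 1$, equality is attained.
\end{thmA}

For $p=2$ two families of exceptions appear.
Their members are the finite $2$-groups $G=\langle b,A\rangle$, with $A$ an abelian normal subgroup and $b^2\in\Omega_1(A)$, in which $b$ acts in one of the following ways.
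In both cases $s$ is $-1$ or $-1+2^{n-1}$, and the second value is allowed only for $n\ge 3$.
\begin{itemize}
\item[$\FF_1$:]
$\exp A=2^n\ge 2$, and $a^b=a^s$ for all $a\in A$.
\item[$\FF_2$:]
$A=\langle a_1\rangle\times A^*$ with $o(a_1)=2^n\ge 4$, $a_1^b=a_1^sz$ for an involution $z\in A^*$, and $a^b=a^s$ for all $a\in A^*$.
If $s\ne -1$, it is also required that $|A^*|\le 2^n$.
\end{itemize}
The second main theorem of \cite{FLTT2} bounds the order of all remaining groups by $2^{f(k)}$, with $f$ a polynomial of degree four.
We prove it in a stronger form.

\begin{thmB}
Let $G$ be a non-Dedekind finite $2$-group for which one of $\mni(G)$, $\mni^*(G)$, $\mci^*(G)$ equals $2^k$.
If $|G|>2^{2k+3}$, then $G$ lies in $\FF_1$ or in $\FF_2$.
For $\mci^*$ and $k\ge 2$, the exponent $2k+3$ cannot be lowered.
\end{thmB}

The original statement follows on taking, say, $f(k)=k^4+2k+3$.

In \cite{FLTT2} the two theorems have separate proofs, and both rely on Blackburn's classification \cite{bla} of the $p$-groups whose non-normal subgroups intersect non-trivially.
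The proof for odd primes also needs the inequality $|G:G^p|\le|\Omega_1(G)|$ of Gonz\'alez-S\'anchez and Weigel \cite{gon-wei} for $p$-central groups, the power structure of powerful groups, a splitting lemma, and a case analysis of automorphisms of abelian groups.
None of this is used here.
We prove a single bound for $p$-central groups (Proposition \ref{p-central}), valid for all primes, and deduce both theorems from it.

The closest earlier argument is in another paper of the same four authors \cite{FLTT1}, where the inequality in (\ref{cond}) is imposed on \emph{all non-central} elements.
From there we take the idea of looking at the non-central elements of least order in a $p$-central group, and of treating other groups by means of a theorem of Alperin.
We add three observations.
First, in a $p$-central group some non-central element of least order generates a non-normal subgroup, so the weaker hypothesis (\ref{cond}) applies to it.
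Second, the centralizer of this one element bounds $|G|$ by a direct count, with no appeal to \cite{gon-wei}.
Third, a large $2$-group satisfying (\ref{cond}) has a $2$-central subgroup of index at most $2$, which the same bound forces to be abelian.

\vspace{10pt}

\noindent
\textit{Notation.\/}
All groups are finite.
We write $[x,y]=x^{-1}x^y$, $o(x)$ for the order of $x$, $\Cl_G(x)$ for its conjugacy class, and $Z_i(G)$ for the terms of the upper central series.
In a $p$-group $G$, we put $\Omega_i(G)=\langle x\mid x^{p^i}=1\rangle$ and $G^p=\langle x^p\mid x\in G\rangle$.
Throughout,
\[
e=p \ \text{ if $p$ is odd},
\qquad
e=4 \ \text{ if $p=2$},
\]
and $G$ is called \emph{$p$-central\/} if all its elements of order dividing $e$ are central.

\section{Preliminary results}

Everything in this section holds for all primes.
If $[x,y]$ commutes with $x$ and $y$, then $[x^m,y]=[x,y^m]=[x,y]^m$ and $(xy)^m=x^my^m[y,x]^{\binom m2}$.
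If moreover $[x,y]^p=1$, this gives
\begin{equation}
\label{power}
(xy)^m=x^my^m
\quad
\text{for every multiple $m$ of $e$.}
\end{equation}

The first three lemmas are known, and we include proofs so that nothing has to be quoted.
We start with a case of Alperin's theorem \cite{alp} (see also \cite[III.12.1]{hup}).

\begin{lem}
\label{alperin}
Let $G$ be a $p$-group, and let $W$ be maximal among the abelian normal subgroups of $G$ of exponent dividing $e$.
Then $W$ contains every $a\in C_G(W)$ with $a^e=1$.
In particular, $C_G(W)$ is $p$-central.
\end{lem}

\begin{proof}
Suppose not, and choose a counterexample $a\in Z_i(G)$, first with $i$ minimal and then with $o(a)$ minimal.
Then $a^p\in W$.
By the maximality of $W$, the subgroup $\langle a\rangle W$ is not normal in $G$, so $c=[a,g]\notin W$ for some $g\in G$.
As $G$ is nilpotent, after repeatedly replacing $g$ by $[a,g]$ we may assume that $c\notin W$ and $[a,c]\in W$.
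Both $a$ and $c$ lie in the normal subgroup $C_G(W)$, so they commute with $[a,c]$, and $[a,c]^p=[a^p,c]=1$.
By (\ref{power}), $1=(a^g)^e=(ac)^e=c^e$.
Thus $c$ is a counterexample in $Z_{i-1}(G)$, a contradiction.
\end{proof}

The next lemma expresses the fact that $p$-central groups are semi-$p$-abelian.
For odd $p$ this goes back to M.Y.~Xu; see \cite[Theorem 2.2]{fer-gul} for a more general statement.

\begin{lem}
\label{roots}
Let $G$ be a $p$-central $p$-group, and let $x,y\in G$.
If $x^p=y^p$, then $x^{-1}y\in\Omega_1(G)$.
In particular, if $x^p\in Z(G)$ then $[x,G]\le\Omega_1(G)$.
\end{lem}

\begin{proof}
Note that $\Omega_1(G)$ is central and elementary abelian.
We use induction on the order of $H=\langle x,y\rangle$.
If $H$ is abelian the claim is clear, so suppose it is not.
Then $x$ lies in a maximal subgroup of $H$, which is normal in $H$ and so contains $x^y$.
Since $(x^y)^p=(y^p)^y=x^p$, induction gives $[x,y]\in\Omega_1(G)$.
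By (\ref{power}), $(x^{-1}y)^e=x^{-e}y^e=1$.
Hence $x^{-1}y$ is central and $H$ is abelian, a contradiction.
For the last assertion, take $y=x^g$ with $g\in G$.
\end{proof}

The third lemma is a classical property of power automorphisms (see \cite{coo}).
It is needed only for $p=2$.

\begin{lem}
\label{universal}
Let $B$ be an abelian $p$-subgroup of $G$ all of whose subgroups are normal in $G$, and let $u\in B$ have order $\exp B$.
If $g\in G$ and $u^g=u^s$, then $v^g=v^s$ for all $v\in B$.
\end{lem}

\begin{proof}
Write $B=\langle u\rangle\times B^*$; it suffices to consider $v\in B^*$.
For some $t$ we have $u^sv^g=(uv)^g=u^tv^t$, and $v^g\in B^*$.
Thus $t\equiv s\pmod{\exp B}$ and $v^g=v^t=v^s$.
\end{proof}

We come to the key step.

\begin{lem}
\label{key}
Let $G$ be a non-abelian $p$-central $p$-group, and let $p^n$ be the least order of a non-central element.
Then $G$ has a non-normal cyclic subgroup of order $p^n$, and $|Z(G):\Omega_1(G)|\ge p^{2n-4}$.
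\end{lem}

\begin{proof}
Put $m=p^{n-1}$.
Then $e$ divides $m$, and all elements of order at most $m$ are central.
Choose $a$ of order $p^n$ and $g\in G$ with $c=[a,g]\ne 1$.
Then $o(g)\ge p^n$, and $[a,G]\le\Omega_1(G)$ by Lemma \ref{roots}.

Let $b\in\langle g\rangle$ have order $p^n$.
Then $[ab,g]=c$, so $ab$ is not central, and (\ref{power}) yields
\[
a^mb^m=(ab)^m\ne 1.
\]
Here $b^m$ can be any element of order $p$ in $\langle g\rangle$, and therefore $a^m\notin\langle g\rangle$.
Now fix $b$.
We have $\langle a^m,b^m\rangle\cong C_p\times C_p$, so $ab$ has order $p^n$, and $\langle a\rangle$ meets both $\langle ab\rangle$ and $\langle b\rangle$ trivially.

The subgroups $\langle a\rangle$ and $\langle ab\rangle$ are not both normal, since otherwise both would contain $c$.
Finally, $\langle a^p\rangle\times\langle b^p\rangle\le Z(G)$, and so $|Z(G):\Omega_1(G)|=|Z(G)^p|\ge p^{2n-4}$.
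\end{proof}

\begin{pro}
\label{p-central}
If $G$ is a non-abelian $p$-central $p$-group satisfying \textup{(\ref{cond})}, then $|G|\le p^{2k+2}$.
\end{pro}

\begin{proof}
Let $\langle x\rangle$ be a non-normal subgroup of order $p^n$ as in Lemma \ref{key}, and put $C=C_G(x)$, $Z=Z(G)$ and $E=\Omega_1(G)$.
Since $|C|\le p^{k+n}$ and $|Z:E|\ge p^{2n-4}$, it suffices to show that
\begin{equation}
\label{count}
|G|\le\frac{|C|^2}{p^2\,|Z:E|}.
\end{equation}
As $x^p\in Z$, Lemma \ref{roots} gives $\Cl_G(x)\subseteq xE$, whence $|G|\le|E|\,|C|$.
This proves (\ref{count}) if $|C:Z|\ge p^2$.

Otherwise $|C:Z|=p$.
For $g\in G$ we have $[x,g^p]=[x,g]^p=1$, so $g^p\in C$.
If $g^p\notin Z$, then $g$ centralizes $\langle g^p\rangle Z=C$, which contains $x$; hence $g\in C$, and $g^p\in Z$ after all.
Thus $g\mapsto g^p$ maps $G$ into $Z$.
By Lemma \ref{roots} its fibres have at most $|E|$ elements, so $|G|\le|E|\,|Z|$, which is (\ref{count}) in this case.
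\end{proof}

The passage to arbitrary $p$-groups uses a simple count, versions of which occur in both \cite{FLTT1} and \cite{FLTT2}.

\begin{lem}
\label{small}
Let $G$ be a $p$-group satisfying \textup{(\ref{cond})}, with $|G|\ge e^2p^{2k}$, and let $W$ be an abelian normal subgroup of exponent dividing $e$.
Then every subgroup of $W$ is normal in $G$.
\end{lem}

\begin{proof}
If $w\in W$ and $\langle w\rangle\not\trianglelefteq G$, then $|\Cl_G(w)|<|W|\le|C_G(w)|\le ep^k$, and so $|G|<e^2p^{2k}$.
\end{proof}

\section{Odd primes}

The bound in Theorem A is now immediate.

\begin{thm}
Let $p$ be odd.
If $G$ is a non-abelian $p$-group satisfying \textup{(\ref{cond})}, then $|G|\le p^{2k+2}$.
\end{thm}

\begin{proof}
Suppose that $|G|>p^{2k+2}$, and take $W$ as in Lemma \ref{alperin}.
By Lemma \ref{small}, the cyclic subgroups of $W$ are normal in $G$.
They have order at most $p$, so they are central.
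Hence $G=C_G(W)$ is $p$-central, contrary to Proposition \ref{p-central}.
\end{proof}

Sharpness is shown by the groups used for this purpose in \cite{FLTT1,FLTT2}.
We allow $p=2$ for later use.

\begin{exa}
\label{example K}
Let $k\ge 1$, with $k\ge 2$ if $p=2$, and let
\[
K=\langle a,b\mid a^{p^{k+1}}=b^{p^{k+1}}=1,\ a^b=a^{1+p^k}\rangle,
\]
a semidirect product of order $p^{2k+2}$.
The commutator $[a,b]=a^{p^k}$ is central of order $p$, so $Z(K)=\langle a^p\rangle\times\langle b^p\rangle$.
By (\ref{power}) we have $(a^ib^j)^{p^k}=a^{ip^k}b^{jp^k}$, and so all non-central elements have order $p^{k+1}$.
A non-normal subgroup contains such an element, and its normalizer has order at most $p^{2k+1}$.
Thus $\mni(K)\le p^k$.
On the other hand, $\langle b\rangle$ is not normal and has index $p^k$ in $C_K(b)=\langle a^p,b\rangle$.
Hence all three invariants of $K$ equal $p^k$.
\end{exa}

\section{The even prime}

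For $p=2$ the subgroup $W$ need not be central, so we apply Proposition \ref{p-central} to $C_G(W)$ instead of $G$.
This gives the first assertion of Theorem B.

\begin{thm}
If $G$ is a non-abelian $2$-group satisfying \textup{(\ref{cond})} and $|G|>2^{2k+3}$, then $G$ lies in $\FF_1$ or in $\FF_2$.
\end{thm}

\begin{proof}
Take $W$ as in Lemma \ref{alperin}, and put $A=C_G(W)$.
We have $|G|\ge 2^{2k+4}$ and $\exp W\le 4$, so by Lemmas \ref{small} and \ref{universal} each element of $G$ centralizes or inverts $W$.
Hence $|G:A|\le 2$ and $|A|\ge 2^{2k+3}$.
Since $A$ is $2$-central and satisfies (\ref{cond}), it is abelian by Proposition \ref{p-central}.

Thus $|G:A|=2$, and an element $b\in G\smallsetminus A$ inverts $W=\Omega_2(A)$.
In particular $b$ centralizes no element of order $4$ in $A$, so $C_A(b)=\Omega_1(A)$.
It follows that $b^2\in\Omega_1(A)$, and that $aa^b\in\Omega_1(A)$ for every $a\in A$.

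It remains to identify the action of $b$.
Write $A=\langle a_1\rangle\times A^*$ with $o(a_1)=\exp A=2^n$.
If $n\le 2$, then $b$ inverts $A$ and $G\in\FF_1$.
So let $n\ge 3$.
From $a_1a_1^b\in\Omega_1(A)$ we get
\[
a_1^b=a_1^sz,
\qquad
s\in\{-1,\,-1+2^{n-1}\},
\quad
z\in\Omega_1(A^*).
\]
If all subgroups of $A$ are normal in $G$, then $z=1$, and $G\in\FF_1$ by Lemma \ref{universal}.

Suppose then that $A$ has a cyclic subgroup which is not normal in $G$.
By (\ref{cond}), every such subgroup has index at most $2^k$ in $A$, and hence order at least $2^{k+3}$.
Consequently $|A^*|\le 2^k$, $n\ge k+3$, and all subgroups of $\Omega_k(A)$ are normal in $G$.
Now $b$ inverts $\langle a_1^2\rangle$, which contains an element of order $2^k$.
By Lemma \ref{universal}, $b$ inverts $\Omega_k(A)$, and so $a^b=a^{-1}=a^s$ for all $a\in A^*$.
Finally $z\ne 1$, since otherwise $b$ would act on all of $A$ as the $s$th power and would normalize all its subgroups.
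Therefore $G\in\FF_2$.
\end{proof}

We finish by showing that the exponent $2k+3$ is optimal for $\mci^*$.

\begin{exa}
Let $p=2$ and $k\ge 2$, and let $K$ be as in Example \ref{example K}.
The generators $a^{-1}$ and $b^{-1}$ satisfy the defining relations of $K$, so we can form $G=K\rtimes\langle t\rangle$, where $t$ is an involution inverting $a$ and $b$.
Then $|G|=2^{2k+3}$.

Every $g\in G\smallsetminus K$ inverts $Z(K)$, and $Z(K)$ contains all elements of $K$ of order at most $4$.
Hence $C_K(g)=\Omega_1(K)$ has order $4$, so that $|C_G(g)|=8$ and $|C_G(g):\langle g\rangle|\le 4\le 2^k$.
It also follows that, for $g\in K\smallsetminus Z(K)$, the centralizer $C_G(g)=C_K(g)$ has order $2^{2k+1}$, and thus $|C_G(g):\langle g\rangle|=2^k$.
The subgroups of $Z(K)$ are normal in $G$, while $\langle b\rangle$ is not.
Therefore $\mci^*(G)=2^k$.

An abelian subgroup of $G$ either has order at most $8$ or is properly contained in $K$.
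So $G$ has no abelian subgroup of index at most $2$, and it lies in neither $\FF_1$ nor $\FF_2$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{alp}
J.L. Alperin,
Centralizers of abelian normal subgroups of $p$-groups,
\textit{J. Algebra} \textbf{1} (1964), 110--113.

\bibitem{bla}
N. Blackburn,
Finite groups in which the nonnormal subgroups have nontrivial intersection,
\textit{J. Algebra} \textbf{3} (1966), 30--37.

\bibitem{coo}
C.D.H. Cooper,
Power automorphisms of a group,
\textit{Math. Z.} \textbf{107} (1968), 335--356.

\bibitem{fer-gul}
G.A. Fern\'andez-Alcober and \c{S}. G\"ul,
Beauville structures in finite $p$-groups,
\textit{J. Algebra} \textbf{474} (2017); arXiv:1507.02942.

\bibitem{FLTT1}
G.A. Fern\'andez-Alcober, L. Legarreta, A. Tortora and M. Tota,
A restriction on centralizers in finite groups,
\textit{J. Algebra} \textbf{400} (2014); arXiv:1309.2231.

\bibitem{FLTT2}
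G.A. Fern\'andez-Alcober, L. Legarreta, A. Tortora and M. Tota,
Some restrictions on normalizers or centralizers in finite $p$-groups,
\textit{Israel J. Math.} \textbf{208} (2015); arXiv:1311.2608.

\bibitem{gon-wei}
J. Gonz\'alez-S\'anchez and T.S. Weigel,
Finite $p$-central groups of height $k$,
\textit{Israel J. Math.} \textbf{181} (2011); arXiv:0905.4513.

\bibitem{hup}
B. Huppert,
\textit{Endliche Gruppen I},
Springer, 1967.

\bibitem{zha-gao}
Q. Zhang and J. Gao,
Normalizers of nonnormal subgroups of finite $p$-groups,
\textit{J. Korean Math. Soc.} \textbf{49} (2012).

\bibitem{zha-guo}
X. Zhang and X. Guo,
Finite $p$-groups whose non-normal cyclic subgroups have small index in their normalizers,
\textit{J. Group Theory} \textbf{15} (2012).

\end{thebibliography}

\end{document}
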